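\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{defi}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cn}{C^{\mathrm{nc}}}
\newcommand{\Cc}{C^{\mathrm{col}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Sharp Threshold for Secrecy in\\Large Cooperative Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many eavesdroppers a dense cooperative network can withstand while giving a random source-destination pair an unbounded secure rate at fixed total power. Let $n_l$ and $n_e$ be the intensities of legitimate nodes and eavesdroppers, and let $\alpha\geq2$ be the path loss exponent. Mirmohseni and Papadimitratos obtained such a rate for $n_e$ slightly below $n_l^{1/2}$, or slightly below $n_l^{\alpha/(2\alpha+2)}$ under collusion. For \emph{colluding} eavesdroppers and $\alpha>2$, we prove that the threshold is $n_e=n_l$. For every fixed $\delta>0$, the secrecy capacity of the pair tends to infinity in probability if $n_e\leq(1-\delta)n_l$. It is bounded in probability if $n_e\geq(1+\delta)n_l$, even with unlimited power and interaction. For $\alpha=2$ we locate the threshold within a polylogarithmic factor. For \emph{non-colluding} eavesdroppers there is no threshold: whatever their number and positions, the secrecy capacity is $\frac{\alpha}{2}\log n_l+O(\log\log n_l)$, as is the capacity without secrecy.
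\end{abstract}

\section{Introduction}
A radio signal reaches every receiver in range, and information-theoretic security asks what can still be hidden from receivers of unlimited computing power. In a large network this is a contest between two populations. Legitimate nodes can relay, jam and form beams together, while eavesdroppers can pool their antennas to undo these measures. Mirmohseni and Papadimitratos \cite{MP} showed that, if the eavesdroppers are few enough, cooperation gives a random pair of nodes an unbounded secure rate at fixed total power. They called this \emph{zero-cost secure communication}. Their conditions allow fewer than $\sqrt{n_l}$ eavesdroppers among $n_l$ nodes, and come with no converse. In this paper we find the true limit.

\subsection{Background and Related Work}
Capacity scaling begins with Gupta and Kumar \cite{GK}. Percolation was brought to the subject in \cite{FDTT}, and Xie and Kumar \cite{XK} studied coherent relaying under a total power constraint.

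Most work with secrecy concerns the throughput of multihop schemes. Koyluoglu, Koksal and El Gamal \cite{KKE} achieved an aggregate rate of order $\sqrt{n_l}$ when $n_e/n_l=o((\log n_l)^{-2})$, with a slightly stronger condition under collusion. Capar and Goeckel \cite{CG}, building on \cite{CGLT}, achieved order $\sqrt{n_l/\log n_l}$ against any number of non-colluding eavesdroppers. Zhang, Fu and Wang \cite{ZFW} found how the throughput falls with the eavesdropper density when receivers emit artificial noise and collusion is modeled by adding signal-to-interference ratios. The rate of each pair vanishes in these results.

For a single pair, the best conditions we know in the path loss model are those of \cite{MP}. They are $n_e^2(\log n_e)^\gamma=o(n_l)$ without collusion and $n_e^{2+2/\alpha}(\log n_e)^\gamma=o(n_l)$ with it, for some $\gamma>0$. Hadavi \emph{et al.} \cite{HKMA} treated fading and unknown locations, without collusion. For one transmitter with many antennas and i.i.d.\ fading, Khisti and Wornell \cite{KW} showed that the high-power secrecy capacity ceases to be infinite once the eavesdropper has more antennas than the transmitter. Our threshold is a network analogue of theirs. Here, however, the antennas share no secret at the start, and the channel matrix is determined by geometry.

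We use several known ideas. Zero-Forcing (ZF) by groups of relays is the method of \cite{MP}. Key agreement by public discussion, and the conditional mutual information bound on it, are due to Maurer \cite{Mau} and to Ahlswede and Csisz\'ar \cite{AC}. Hiding a message under noise that the receiver sent earlier appears in various forms in \cite{GN,HY,HV}, and spreading it over many routes appears in \cite{CGLT}. Our use of subharmonicity follows an idea of Herman \cite{Her} and of Sorets and Spencer \cite{SS}, who applied it to Lyapunov exponents.

\subsection{Our Contributions}
Our main result concerns colluding eavesdroppers and $\alpha>2$. The secrecy capacity of a random pair
\begin{itemize}
\item tends to infinity in probability if $\limsup n_e/n_l<1$ (Theorem~\ref{thm:ach});
\item is bounded in probability if $\liminf n_e/n_l>1$ (Theorem~\ref{thm:conv}).
\end{itemize}
Both halves come from one estimate: the channel matrix between two random point sets has few small singular values. The denser population can therefore null its signal on the sparser one. Below the threshold, we build arbitrarily many disjoint groups of nodes, each able to send an almost private beam to the source and to the destination. Above it, the eavesdroppers reconstruct both what the source sends and what it hears, with bounded noise.

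Without collusion, we determine the secrecy capacity up to $O(\log\log n_l)$, with no condition on the eavesdroppers (Theorem~\ref{thm:nc}). We also give explicit rates under collusion for all $\alpha\geq2$ (Theorem~\ref{thm:rates}). In particular, the \emph{sum} of the secure rates of many pairs is unbounded up to $n_e=n_l^{1+4/(3\alpha)-\delta}$.

Section~\ref{sec:model} gives the model and Section~\ref{sec:echo} treats non-colluding eavesdroppers. Section~\ref{sec:rank} proves the matrix estimate, and Sections~\ref{sec:ach} and~\ref{sec:conv} derive the two halves of the threshold. Section~\ref{sec:disc} discusses what remains open.

\section{Network Model and Preliminaries}\label{sec:model}
\textbf{Notation}: Logarithms are to base 2, and $B(x,R)$ is the disc of radius $R$ about $x$. An event holds with high probability (w.h.p.) if its probability tends to 1 as $n_l\to\infty$. The letters $K,\kappa$ denote positive constants that do not depend on $n_l,n_e$ and may change from line to line.

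\textbf{Network and adversary model}: We use the model of \cite{MP}. Legitimate nodes and eavesdroppers form independent Poisson Point Processes (PPP) of intensities $n_l$ and $n_e$ on the unit square. The source $S$ and the destination $D$ are two further legitimate nodes, placed independently and uniformly. This differs from choosing a random pair of nodes by $o(1)$ in total variation. The two populations are denoted by $\Nc_l$ and $\Nc_e$. Everyone has one antenna, legitimate nodes are full-duplex, and eavesdroppers are passive. A receiver at $y$ observes
\[
Y_y(t)=\sum_{x\in\Nc_l\setminus\{y\}}g(x,y)X_x(t)+Z_y(t),\qquad g(x,y)=|x-y|^{-\alpha/2}.
\]
The noises are independent $\CN(0,1)$; other fixed noise levels change only constants. The total power of the network is at most a fixed $\overline P_{tot}$.

We put $n=n_l$ and magnify all distances by $\sqrt n$. From now on the network is a square $\Qc$ of area $n$, the intensities are $1$ and $c=n_e/n_l$, and the power budget is $P=\overline P_{tot}\,n^{\alpha/2}$. Set
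\[
\Lambda=1\ \text{ if }\alpha>2,\qquad \Lambda=\log n\ \text{ if }\alpha=2 .
\]
For a vector $v$ indexed by points, write $f_v(y)=\sum_xv_xg(x,y)$. The \emph{exposure} of a point $x$ is $\sum_{y\in\Nc_e}g(x,y)^2$. If $\Phi$ is a PPP of bounded intensity on $\Qc$ and $x$ is independent of it, then
\begin{equation}\label{eq:sum}
\Pr\Big\{\sum_{y\in\Phi}g(x,y)^2>K\Lambda\epsilon^{-\alpha}\Big\}\leq\epsilon\qquad(0<\epsilon<1).
\end{equation}
Indeed, with probability at least $1-\epsilon/2$ no point is within $\kappa\sqrt\epsilon$ of $x$, and Markov's inequality bounds the rest of the sum.

\begin{defi}
In a code of length $n_t$, the source holds a uniform message $M$, and each node's input is a function of its private randomness, its past outputs and, for $S$, the message. Positions are known, and no keys are shared in advance. A rate is securely achievable if $D$ decodes $M$ with vanishing error probability and $I(M;V)/n_t\to0$. For the \emph{non-colluding} secrecy capacity $\Cn$, this is required for the output sequence $V$ of each eavesdropper. For the \emph{colluding} secrecy capacity $\Cc$, the view $V$ consists of all their outputs.
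\end{defi}

\begin{remark}
Let every node choose a destination independently and uniformly. The secure aggregate rate $\mathcal R_s$ is the supremum of the sum of simultaneously achievable secure rates. In \cite{MP} it is bounded below by the rate of one random pair, so our lower bounds apply to it too. Our converses concern that pair.
\end{remark}

The next two lemmas are proved in Appendix~\ref{app:prelim}. The first lets us work with protocols that leak a little.

\begin{lemma}\label{lem:outer}
Suppose a protocol of length $n_t$ and expected energy less than $n_tP$ takes a uniform message $M$ at $S$ to an estimate $\hat M$ at $D$. Then the rate $(I(M;\hat M)-\max_VI(M;V))/n_t$ is securely achievable.
\end{lemma}

Divide the plane into square \emph{cells} of side $\ell$, with $1\leq\ell\leq2\log n$. A \emph{link} is an ordered pair of legitimate nodes in equal or side-adjacent cells.

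\begin{lemma}\label{lem:grid}
Take a family of links such that at most $\Delta$ of them have an end in any one cell. The following are possible with total power $o(P)$, where $\kappa$ depends only on $\alpha$.
\begin{enumerate}
\item[(i)] All links simultaneously carry rate $\kappa/(\Delta\Lambda)$ in both directions. A single eavesdropper, wherever it is, gains at most $\log(1+n)$ bits per channel use about all the data.
\item[(ii)] Suppose the first node of every link has exposure at most $\Gamma\ell^{-\alpha}$, where $\Gamma\geq1$. Then all links simultaneously carry rate $\kappa/(\Delta\Lambda\Gamma)$ in both directions, with vanishing leakage rate to the colluding eavesdroppers.
\end{enumerate}
\end{lemma}

\section{Echo Relaying}\label{sec:echo}
In this section the eavesdroppers do not collude. Here and in Sections~\ref{sec:ach} and~\ref{sec:conv} we proceed in three steps: a bound for a fixed configuration, the geometry of the random network, and the scaling law.

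\textbf{Step 1:} We first secure the first and last hops, which operate at the same time.

\begin{lemma}\label{lem:echo}
Let $(u_1,w_1)$ and $(u_2,w_2)$ be disjoint sender-receiver pairs whose gains satisfy $g_i^2\geq2/Q$. Suppose all squared gains from one pair to the other are at most $1/(16Q)$. For every integer $T\geq1$, the pairs can simultaneously carry any rates below $\frac{T}{T+1}\log(g_i^2Q/8)$, with total power at most $20Q$. A single eavesdropper, wherever it is, gains at most $8$ bits per channel use about the data.
\end{lemma}
\begin{IEEEproof}
Use frames of slots $t=0,\dots,T$. In each pair, $w$ sends fresh noise $J_t\sim\CN(0,Q)$, and $u$ hears $gJ_t+\xi_t$, where $\xi_t$ is thermal noise plus interference. In slot $0$, node $u$ sends its own fresh noise $J_{-1}\sim\CN(0,Q)$. In slot $t\geq1$ it adds a code symbol $U_t$ of power $Q$ to an echo of what it just heard:
\[
X_t=U_t+J_{t-1}+\xi_{t-1}/g .
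\]
Mean squares below are averaged over frames. By induction on $t$ and the triangle inequality in $L^2$, we have $\E|X_t|^2\leq9Q$, all interference has power at most $1$, and $\E|\xi_t|^2\leq2$. After subtracting $gJ_{t-1}$, node $w$ has $gU_t$ plus an error of power at most $8$. For Gaussian $U_t$ the mutual information is therefore at least $\log(g^2Q/8)$. Independent Gaussian codebooks, one for each pair and each $t$, running across frames, give the stated rates.

Fix the codebooks. Let $h_u,h_w$ be the gains to an eavesdropper, and let $h$ be the largest of the four. Put $U_0=0$. The eavesdropper's output is a function of its own noise, the $\xi$'s, and
\[
Y^0_t=\sum_{\text{both pairs}}\big(h_u(U_t+J_{t-1})+h_wJ_t\big).
\]
Since $Y^0$ is a function of $(U,J)$, the leakage is at most $I(U;Y^0)+I(U,J;\xi)$.

Given $(U,J)$, the vector $\xi$ is a unit triangular affine function of the thermal noises. Hence the second term is at most $2$ bits per slot. For the first, $\E|Y^0_t|^2\leq36h^2Q$. In the pair where $h$ is attained, select $(J_0,\dots,J_T)$ if $h=h_w$, and $(J_{-1},\dots,J_{T-1})$ otherwise. Given everything else, $Y^0$ is a triangular affine function of the selected variables, with diagonal $h$. So its differential entropy given $U$ is at least $\log(\pi eh^2Q)$ per slot. The first term is thus at most $\log36<6$ bits per slot.
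\end{IEEEproof}

\textbf{Step 2:} Tile $\Qc$ by cells of side $\ell\in[\log n,2\log n]$. W.h.p.\ every cell contains a node other than $S,D$; choose one as its \emph{relay}. Also w.h.p., $S$ and $D$ are at distance at least $\sqrt n/\log n$ from each other and from the boundary.

Let $W\leq(\log n)^K$. For $1\leq i\leq W$, shift the cells of $S$ and $D$ by $(i,i)$ cells. \emph{Route} $i$ joins the two shifted cells, first along a row and then along a column. Different routes use different rows and columns, so a cell lies on at most two routes. The end relays are within $O(W\ell)$ of $S$ and of $D$.

\textbf{Step 3:} We obtain the capacity.

\begin{theorem}\label{thm:nc}
Let $\alpha\geq2$. W.h.p.\ the legitimate nodes are so placed that, for every finite set of eavesdroppers at any other points,
\[
\Big|\Cn-\frac\alpha2\log n_l\Big|\leq K\log\log n_l .
\]
\end{theorem}
\begin{IEEEproof}
Even without secrecy, the cut-set bound at $D$ limits the rate to $\log(1+P\sum_{x\neq D}g(x,D)^2)$. Now \eqref{eq:sum} with $\epsilon=1/\log n$ gives the upper bound.

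For the lower bound, take $W=\lceil\log^3n\rceil$, $T=\lceil\log n\rceil$ and $Q=n^{\alpha/2}/\log^{\alpha+1}n$. The protocol has many rounds, each with two phases.

The \emph{access phase} has $W$ equal parts. In part $i$, the source sends a new piece of the message to the first relay of route $i$, while the last relay sends an earlier piece to $D$. Lemma~\ref{lem:echo} applies for large $n$, and gives the rate $\frac\alpha2\log n-O(\log\log n)$.

In the \emph{transport phase}, every piece advances one hop by Lemma~\ref{lem:grid}(i). Relative to the access phase, this takes time $O(\Lambda\log n/W)=O(1/\log n)$.

Given the data entering a phase, the eavesdropper's output in that phase is independent of the message and of its earlier outputs. So the leakage bounds add, to $8+O(1)$ bits per channel use. The power is $o(P)$, and the delay of the routes is negligible over many rounds. Lemma~\ref{lem:outer} finishes the proof.
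\end{IEEEproof}

\section{Rank of the Channel Matrix}\label{sec:rank}
Fix $0<\epsilon<1$, a length $r$, an integer $q\geq3/\epsilon$, and absolutely continuous laws for $2q$ independent points $x_1,\dots,x_q,y_1,\dots,y_q$ in $[0,r]^2$. For each $z\in\{0,\dots,k-1\}^2$ take an independent copy $(x_i^z,y_j^z)_{i,j}$. Given a spacing $t>1$, place this copy in the \emph{tile} $trz+[0,r]^2$. Let $A_t$ be the resulting channel matrix, of order $qk^2$:
\[
A_t\big((z,j),(z',i)\big)=g\big(trz+y_j^z,\;trz'+x_i^{z'}\big).
\]
For a real matrix $A$, let $\nu_\eta(A)$ be the number of eigenvalues of $AA^T$ below $\eta^2$.

\begin{lemma}\label{lem:rank}
There is $\eta>0$ such that, for every $k$, some deterministic $t\in I=[1+\epsilon,1+2\epsilon]$ satisfies $\E\,\nu_\eta(A_t)\leq3\epsilon qk^2$.
\end{lemma}

The tiles decouple when $t$ is large. The proof carries a determinant bound from there back to $I$, through complex values of $t$.

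\begin{IEEEproof}
The diagonal block $A^{zz}$ does not depend on $t$. Its determinant is real analytic on the connected set where no $x_i$ equals a $y_j$. It is nonzero when the $y_i$ are distinct and each $x_i$ is close to $y_i$. Hence $A^{zz}$ is invertible almost surely. Call $z$ \emph{good} if the singular values of $A^{zz}$ lie in $[\beta,1/\beta]$, and choose $\beta$ so that this has probability at least $1-\epsilon$.

For good $z$, let $E_z$ have $q-3$ orthonormal columns $v$, each with $\sum_iv_i=0$ and $\sum_iv_ix_i^z=0$. Let the columns of $F_z$ be an orthonormal basis of the range of $A^{zz}E_z$. Form the square matrix $\tilde A(t)$ with blocks $F_z^TA_t^{zz'}E_{z'}$, for good $z,z'$, and let $m$ be its order. Its diagonal blocks have singular values in $[\beta,1/\beta]$. It is a compression of $A_t$, so
\begin{equation}\label{eq:compress}
\nu_\eta(A_t)\leq qk^2-m+\nu_\eta(\tilde A(t)),\qquad \E(qk^2-m)\leq2\epsilon qk^2 .
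\end{equation}
Assume $m>0$. All constants below are independent of $k$ and of the sample.

Consider the convex domain
\[
\Omega=\{t\in\mathbb C:\ \re t>1+\epsilon/2,\ \ |\im t|<(\re t-1)/3\}.
\]
An off-diagonal block of $A_t$ has entries $(w_1^2+w_2^2)^{-\alpha/4}$, where $w=trd+y-x$ and $d=z-z'\neq0$. For $t\in\Omega$ and $x,y\in[0,r]^2$,
\[
|\re w|\geq(\re t-1)\,r\,|d|_\infty,\qquad|\im w|\leq\tfrac12|\re w| .
\]
Thus $\re(w_1^2+w_2^2)\geq\frac34|\re w|^2$. So the entries extend holomorphically to $\Omega$, and their second derivatives in $x$ are $O(|\re w|^{-\alpha/2-2})$. The matrix $E_{z'}$ annihilates affine functions of $x$. By Taylor's theorem, the $(z,z')$ block of $\tilde A(t)$ has norm at most $K((\re t-1)|d|)^{-\alpha/2-2}$.

This bound is summable over $d$. By the Schur test, the off-diagonal part of $\tilde A(t)$ has norm at most $K(\re t-1)^{-\alpha/2-2}$. Consequently $\|\tilde A(t)\|\leq K_1$ on $\Omega$, and at some fixed real $t_0>3$ all singular values of $\tilde A(t_0)$ are at least $\beta/2$. The function
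\[
\phi(t)=-\frac1m\log\big|\det(\tilde A(t)/K_1)\big|
\]
is therefore nonnegative and superharmonic on $\Omega$, with $\phi(t_0)\leq\log(2K_1/\beta)$.

We claim that $\int_I\phi(t)\,dt\leq K\phi(t_0)$. By the Riesz decomposition \cite{Ran}, $\phi$ is a nonnegative harmonic function plus $\int G_\Omega(\cdot,\zeta)\,d\mu(\zeta)$, where $G_\Omega$ is the Green function and $\mu\geq0$. Harnack's inequality gives the claim for the harmonic part. It also gives $\int_IG_\Omega(t,\zeta)\,dt\leq KG_\Omega(t_0,\zeta)$ for $\zeta$ outside a fixed compact neighborhood of $[1+\epsilon,t_0]$. For $\zeta$ in that neighborhood, the left side is bounded above and $G_\Omega(t_0,\zeta)$ is bounded below. This proves the claim.

Finally, $\nu_\eta(\tilde A(t))\log(K_1/\eta)\leq m\phi(t)$ on $I$. For small enough $\eta$, the average of $\nu_\eta(\tilde A(t))$ over $I$ is thus at most $\epsilon m$. Combine this with \eqref{eq:compress} and Fubini's theorem.
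\end{IEEEproof}

Now designate some of the row points as \emph{test points}, and call the other rows \emph{base rows}.

\begin{lemma}\label{lem:test}
Let $\Wc$ be the span of the base rows of $A_t$ and of $w$ further arbitrary vectors. For all but at most $\frac43(\nu_\eta(A_t)+w)$ test points $y$, there is $v\perp\Wc$ with $f_v(y)=1$ and $\|v\|\leq2/\eta$.
\end{lemma}
\begin{IEEEproof}
If the row of $y$ is farther than $\eta/2$ from $\Wc$, a multiple of its projection on $\Wc^\perp$ is such a $v$. Suppose $j$ test rows are within $\eta/2$ of $\Wc$. Replacing them by their projections on $\Wc$ gives a matrix of rank at most $qk^2-j+w$. By the Eckart--Young theorem, the squares of the $j-w$ smallest singular values of $A_t$ sum to at most $j\eta^2/4$. Hence $j-w-\nu_\eta(A_t)\leq j/4$.
\end{IEEEproof}

We shall draw the points of a tile from a PPP. To obtain $q'$ independent uniform points in a region, sample $q'$ of the Poisson points there. If there are too few, add independent uniform \emph{dummy} points. Let $q'\to\infty$ with the Poisson mean asymptotic to a fixed multiple of $q'$. If the multiple exceeds $1$, the expected number of dummies is $o(q')$. If it is below $1$, the expected number of Poisson points left over is $o(q')$.

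\section{Colluding Eavesdroppers: Achievability}\label{sec:ach}
A ZF beam needs a secret common to all its transmitters. Lemma~\ref{lem:grid}(ii) supplies one only at a small rate $\rho$. We therefore let many disjoint groups take turns.

\textbf{Step 1:} The rate grows with the number of groups.

\begin{lemma}\label{lem:groups}
Let $\theta=2^{-2N\rho}$. Suppose that, with power below $P$:
\begin{enumerate}
\item[(a)] $N$ groups of nodes can simultaneously obtain independent group keys, each at rate $\rho$, with vanishing total leakage rate;
\item[(b)] $S$ can send to $D$ at rate $N\rho$ without secrecy.
\end{enumerate}
Suppose also that, for each group and each $x\in\{S,D\}$, some $v$ supported on the group satisfies
\begin{equation}\label{eq:beam}
f_v(x)=1,\qquad\sum_{y\in\Nc_e}f_v(y)^2\leq\theta,
\end{equation}
and $\|v\|^2<\theta P$. Then $\Cc\geq(N\rho-1)/3$.
\end{lemma}
\begin{IEEEproof}
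Use three phases of equal length. In the first, the groups obtain their keys. In the second, each group in turn sends its key to $S$ and then to $D$. It does so by transmitting $vU$, where $U$ is a codeword of power $1/\theta$. This phase is long enough because $\log(1+1/\theta)>2N\rho$. By \eqref{eq:beam}, the eavesdroppers together see $U$ at signal-to-noise ratio at most $1$, so they gain at most one bit per channel use. In the third phase, $S$ uses all the keys as a one-time pad and sends the ciphertext to $D$. This reveals no more about the message than was known about the keys. Apply Lemma~\ref{lem:outer}.
\end{IEEEproof}

\textbf{Step 2:} Let $\alpha>2$. Adding eavesdroppers can only lower $\Cc$, so assume $c=1-5\delta$ with a fixed $\delta\in(0,1/10)$. Extend both PPPs to the whole plane. Split the legitimate nodes independently into \emph{relay candidates}, of intensity $\delta$, and \emph{helpers}, of intensity $1-\delta$.

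Use cells of constant side $\ell$, with a uniform random shift of the grid, so that everything is stationary. In each cell that contains a candidate, choose one at random as its relay. A cell is \emph{open} if it has a relay whose exposure is at most $\Gamma\ell^{-\alpha}$. Paths and circuits consist of side-adjacent cells. The next lemma is proved in Appendix~\ref{app:perc}.

\begin{lemma}\label{lem:perc}
For every $\epsilon_0>0$ there are $\ell,\Gamma\geq1$ with the following properties.
\begin{enumerate}
\item[(a)] Almost surely, every bounded set is surrounded by an open circuit, and there is a unique infinite open cluster $\Gc$. A given cell is outside $\Gc$ with probability at most $\epsilon_0/2$.
\item[(b)] For every $N$ there is $R_0$ such that, for large $n$ and with probability at least $1-\epsilon_0$, there are $N$ disjoint open paths in $\Qc$ from $B(S,R_0)$ to $B(D,R_0)$.
\end{enumerate}
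\end{lemma}

Call a helper \emph{usable} if its cell belongs to $\Gc$ and contains at most $\Delta$ helpers. The helpers are independent of $\Gc$, so we can fix $\Delta$ such that the unusable ones have intensity at most $\epsilon_0$. The key fact is that a beam can be formed from arbitrarily far away.

\begin{lemma}\label{lem:zf}
For a given point $x$, the following holds with probability at least $1-2\epsilon_0/\delta$. For all $R,\theta>0$, there is a finitely supported $v$ on the usable helpers outside $B(x,R)$ that satisfies \eqref{eq:beam}.
\end{lemma}
\begin{IEEEproof}
The events decrease as $R\to\infty$ and $\theta\to0$, so we may fix $R$ and $\theta$. Choose $\epsilon$ small, then $r$ large, and let $k\to\infty$, with $t$ from Lemma~\ref{lem:rank}. Put $q=\lceil(1-3\delta)r^2\rceil$. The \emph{hole} of a tile is its central disc of area $\delta r^2$. Fill each tile as follows.
\begin{itemize}
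\item Draw the $q$ column points from the helpers outside the hole, whose mean number is $(1-\delta)^2r^2$.
\item Take $\lceil\delta r^2\rceil$ test points, independent of the network and uniform in the central disc with half the radius of the hole.
\item Draw the remaining $(1-4\delta)r^2+O(1)$ row points from the eavesdroppers, whose mean number is $(1-5\delta)r^2$.
\end{itemize}
For large $r$, every test point is farther than $R$ from every column point.

The tiles lie in a box of side $L=ktr$. Divide this box into squares of side $\Theta(L^{1/4})$. We impose the following further linear conditions on $v$.
\begin{enumerate}
\item $v$ vanishes at dummy columns and at unusable helpers.
\item $f_v$ vanishes at every eavesdropper that is within $\sqrt L$ of the box, or in it, and is not a base row.
\item In each small square, all moments of $v$ of degree at most $9$ vanish.
\end{enumerate}
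The gaps between tiles have area $O(\epsilon r^2k^2)$. The strip around the box and the moment conditions contribute $O(L^{3/2})$. So the number $w$ of conditions satisfies $\E w\leq(\epsilon_0+O(\epsilon))r^2k^2$. By Lemmas~\ref{lem:rank} and~\ref{lem:test}, all but an expected fraction $\frac43(\epsilon_0+O(\epsilon))/\delta$ of the test points $y$ have a vector $v$ with $f_v(y)=1$ and $\|v\|\leq2/\eta$ that meets these conditions and annihilates the base rows.

Such a $v$ is supported on usable helpers, and $f_v$ vanishes at all eavesdroppers within $\sqrt L$ of the box. Also $\|v\|_1\leq KL$. At distance $d\geq\sqrt L$ from the box, Taylor's theorem in each small square gives
\[
|f_v|\leq K\|v\|_1L^{10/4}d^{-10}\leq KL^{7/2}d^{-10}.
\]
The sum of $d^{-20}$ over these distant eavesdroppers has mean $O(L^{-8})$. So, with probability tending to $1$, every such $v$ has $\sum_{\Nc_e}f_v^2\leq\theta$.

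The test points are independent of the network. By stationarity, each of them fails to have the required beam with the same probability as $x$. This probability is therefore at most $2\epsilon_0/\delta$.
\end{IEEEproof}

\textbf{Step 3:} We can now prove the first half of the threshold.

\begin{theorem}\label{thm:ach}
Let $\alpha>2$ and let $\overline P_{tot}>0$ be fixed. If $\limsup n_e/n_l<1$, then $\Cc\to\infty$ in probability.
\end{theorem}
\begin{IEEEproof}
Fix $\epsilon_0$, and with it $\ell,\Gamma,\Delta$. Let $2\rho=\kappa/((\Delta+4)\Gamma)$, with $\kappa$ from Lemma~\ref{lem:grid}. Then fix any $N$, put $\theta=2^{-2N\rho}$, and take $R_0$ from Lemma~\ref{lem:perc}(b). With probability at least $1-\epsilon_0-4\epsilon_0/\delta$, the $N$ paths exist and the conclusion of Lemma~\ref{lem:zf} holds at both $S$ and $D$.

We build sets of cells $T_1,\dots,T_N$ around $S$ in turn. Given $R_{i-1}$, choose an open circuit in $\Gc$ that surrounds $B(S,R_{i-1})$. Choose a beam \eqref{eq:beam} for $S$ whose helpers lie in cells outside this circuit. Join each of these cells to the circuit by an open path, stopped when it first meets the circuit. Let $T_i$ be the union of the circuit and these paths, and choose $R_i$ with $T_i\subset B(S,R_i)$. The $T_i$ are finite, connected and disjoint. Build $T_1',\dots,T_N'$ around $D$ in the same way.

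The radii and the norms of the beams are finite random variables whose laws do not depend on $n$. So w.h.p.\ the two constructions lie in disjoint discs inside $\Qc$, and every beam has $\|v\|^2<\theta P$.

Each of the $N$ long paths meets every circuit. Hence the union $H_i$ of $T_i$, $T_i'$ and the $i$th path is connected, and a cell belongs to at most two of the $H_i$. Group $i$ consists of the helpers of the two $i$th beams. One relay of $H_i$ draws a key and sends it along a spanning tree of $H_i$. Each relay passes it to the group members in its cell. At most $\Delta+4$ links meet a cell, and each link serves at most two groups. So Lemma~\ref{lem:grid}(ii) gives condition (a) of Lemma~\ref{lem:groups}. Condition (b) holds w.h.p.\ by Theorem~\ref{thm:nc}.

Thus $\Cc\geq(N\rho-1)/3$ with probability at least $1-\epsilon_0-4\epsilon_0/\delta-o(1)$. Since $\rho$ does not depend on $N$, and $\epsilon_0$ is arbitrary, the theorem follows.
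\end{IEEEproof}

The same tools give explicit rates, also for $\alpha=2$. The proof is in Appendix~\ref{app:rates}.

\begin{theorem}\label{thm:rates}
Let $\alpha\geq2$ and let the eavesdroppers collude. W.h.p.:
\begin{enumerate}
\item[(a)] if $1\leq n_e\leq n_l$, then $\Cc\geq\frac\alpha2\log(n_l/n_e)-K\log\log n_l$;
\item[(b)] if $n_e\leq n_l^2$, then $\mathcal R_s\geq n_l^{2/3}\min\{1,(n_l/n_e)^{\alpha/2}\}(\log n_l)^{-K}$.
\end{enumerate}
\end{theorem}

\section{Colluding Eavesdroppers: Converse}\label{sec:conv}
It is not enough for the eavesdroppers to learn what the source sends, since the source might receive a key. They must also learn what it hears. Write $\Psi=\Nc_l\setminus\{S\}$ and $G=\sum_{x\in\Psi}g(S,x)^2$.

\textbf{Step 1:} The following bound holds for every code and every power budget.

\begin{lemma}\label{lem:conv}
Suppose $a,b\in\mathbb R^{\Nc_e}$ satisfy
\begin{equation}\label{eq:ab}
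f_a(S)=1,\quad f_b(S)=0,\qquad f_a(x)=0,\quad f_b(x)=g(S,x)\quad(x\in\Psi).
\end{equation}
Then $\Cc\leq\log(1+2G\|a\|^2)+\log(1+2\|b\|^2)$.
\end{lemma}
\begin{IEEEproof}
Merge $\Psi$ into one terminal. It knows its own inputs, so its outputs are equivalent to $Y=X_S+Z$ with $Z\sim\CN(0,1/G)$, together with independent noise that we count as private randomness. The source receives $Y_S=\Sigma+Z_S$, where $\Sigma=\sum_{x\in\Psi}g(S,x)X_x$.

By combining their outputs with weights $a$ and $b$, the eavesdroppers obtain $X_S$ and $\Sigma$ in Gaussian noise of covariance at most $\mathrm{diag}(2\|a\|^2,2\|b\|^2)$. Adding noise, they can form $O=X_S+Z'$ and $O'=\Sigma+Z''$, with independent noises of exactly these variances. A secure code is secure against the record $\mathbf O$ of these observations.

Let $V_S,V_\Psi$ be the views of the two terminals, including the message and private randomness. We follow $I(V_S;V_\Psi|\mathbf O)$, which is initially zero. In each channel use, first append $Y$ to $V_\Psi$ and $O$ to $\mathbf O$. Then
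\[
I(V_S;V_\Psi,Y|\mathbf O,O)\leq I(V_S,O;V_\Psi|\mathbf O)+I(V_S;Y|V_\Psi,\mathbf O,O).
\]
The first term equals $I(V_S;V_\Psi|\mathbf O)$, because $O$ is a function of $V_S$ and fresh noise. The second is at most $h(Y-O)-h(Z)=\log(1+2G\|a\|^2)$. Next append $Y_S$ to $V_S$ and $O'$ to $\mathbf O$. Since $\Sigma$ is a function of $V_\Psi$, the same argument bounds this increase by $\log(1+2\|b\|^2)$.

At the end, secrecy and Fano's inequality give $H(M)\leq I(M;V_\Psi|\mathbf O)+o(n_t)\leq I(V_S;V_\Psi|\mathbf O)+o(n_t)$.
\end{IEEEproof}

\textbf{Step 2:} We apply Section~\ref{sec:rank} with the roles of the two populations exchanged.

\begin{lemma}\label{lem:ab}
Let $c=1+4\delta$ with $\delta>0$ fixed, and let $\epsilon_1>0$. There is $K$ such that, for large $n$ and with probability at least $1-\epsilon_1$, \eqref{eq:ab} has a solution with $\|a\|^2\leq K$ and $\|b\|^2\leq K\Lambda^2$.
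\end{lemma}
\begin{IEEEproof}
Split $\Nc_e$ into independent PPPs $\Phi_1,\Phi_2$ of intensities $1+3\delta$ and $\delta$. Choose $\epsilon$ small and then $r$ large. Constants in $O(\epsilon)$ depend only on $\delta$. Put $q=\lceil(1+2\delta)r^2\rceil$ and $k=\lfloor\sqrt n/((1+2\epsilon)r)\rfloor$, and take $t$ from Lemma~\ref{lem:rank}. The tiles fit in $\Qc$ and cover a fraction $1-O(\epsilon)$ of it. In each tile, draw the $q$ column points from $\Phi_1$, take $\lceil\delta r^2\rceil$ independent uniform test points, and draw the other row points from $\Psi\setminus\{D\}$.

\emph{The vector $a$.} Require $v$ to vanish at dummy columns, and $f_v$ to vanish at all points of $\Psi$ that are not base rows. The expected number of these conditions is $O(\epsilon n)$. By Lemmas~\ref{lem:rank} and~\ref{lem:test}, all but an expected fraction $O(\epsilon)$ of the test points $y$ have a vector $v$ on $\Phi_1$ with $f_v(y)=1$, $f_v=0$ on $\Psi$, and $\|v\|\leq2/\eta$. A random test point is uniform on the tiles and independent of $(\Psi,\Nc_e)$. Hence $S$ has such a vector $a$ with probability $1-O(\epsilon)$.

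\emph{The vector $b$.} For a point $y$, put $\mathbf g_y=(g(x,y))_{x\in\Psi}$. Let $H_1$ have columns $\mathbf g_y$, $y\in\Phi_1$. It is obtained from $A_t$ by deleting and adding rows and columns. Deleting a row or adding a column does not increase $\nu_\eta$. Adding a row or deleting a column increases it by at most $1$. Therefore $\nu=\nu_\eta(H_1)$ has mean $O(\epsilon n)$. There is a subspace $\mathcal U\subset\mathbb R^\Psi$ of codimension $\nu$ on which $H_1$ has a right inverse of norm at most $1/\eta$.

Let $H_2$ have the columns $\mathbf g_y$ with $y\in\Phi_2$ and $\|\mathbf g_y\|^2\leq K\Lambda$, and let $m$ be their number. By \eqref{eq:sum}, we can choose $K$ so that only $O(\epsilon n)$ points of $\Phi_2$ are omitted on average. At most $\epsilon m$ squared singular values of $H_2$ exceed $K\Lambda/\epsilon$. So there is a subspace $\mathcal T\subset\mathbb R^m$, of codimension at most $\nu+\epsilon m$, on which
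\[
H_2u\in\mathcal U,\qquad\|H_2u\|^2\leq(K\Lambda/\epsilon)\|u\|^2 .
\]
Let $\Pi$ be the orthogonal projection on $\mathcal T$. By taking the trace, $\Pi_{yy}\geq1/2$ for all but $2(\nu+\epsilon m)$ indices $y$. For such $y$, the vector $u=\Pi e_y/\Pi_{yy}$ has $u_y=1$ and $\|u\|^2\leq2$. Solve $H_1u'=H_2u$ by the right inverse. Then
\[
\mathbf g_y=H_1u'-H_2(u-e_y).
\]
This writes $\mathbf g_y$ as a combination of the vectors of the \emph{other} eavesdroppers, with coefficients of squared norm $O(\Lambda)$.

On average, only $O(\epsilon n)$ points of $\Phi_2$ lack such a representation. By the Mecke formula \cite{LP}, this mean equals $\delta n$ times the probability that an added independent uniform point lacks one. The source is such a point. So, with probability $1-O(\epsilon)$, some $b_0$ has $f_{b_0}=g(S,\cdot)$ on $\Psi$ and $\|b_0\|^2\leq K\Lambda$. Put $b=b_0-f_{b_0}(S)a$. By Cauchy--Schwarz and \eqref{eq:sum}, $f_{b_0}(S)^2\leq K\Lambda^2$ with probability $1-O(\epsilon)$.
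\end{IEEEproof}

\textbf{Step 3:} The second half of the threshold follows.

\begin{theorem}\label{thm:conv}
Let $\alpha\geq2$ and $\delta,\epsilon>0$. There is $K$ such that, if $n_l$ is large and $n_e\geq(1+\delta)n_l$, then with probability at least $1-\epsilon$,
\[
\Cc\leq2\log\Big(1+K\Lambda^2\,\frac{n_l}{n_e}\Big)
\]
for every power budget. In particular, for $\alpha>2$, $\Cc$ is bounded in probability, and it tends to zero in probability if $n_e/n_l\to\infty$.
\end{theorem}
\begin{IEEEproof}
Extract from $\Nc_e$ a family of $j=\lfloor c/(1+\delta)\rfloor\geq\kappa c$ independent PPPs of intensity $1+\delta$. Apply Lemma~\ref{lem:ab} to each, with $\epsilon_1=\epsilon/4$. By Markov's inequality, with probability at least $1-\epsilon/2$, at least half of them give solutions of \eqref{eq:ab}. These solutions have disjoint supports. Their average is therefore a solution with $\|a\|^2\leq2K/j$ and $\|b\|^2\leq2K\Lambda^2/j$. By \eqref{eq:sum}, $G\leq K\Lambda$ with probability at least $1-\epsilon/2$. Apply Lemma~\ref{lem:conv}.
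\end{IEEEproof}

\section{Discussion and Conclusion}\label{sec:disc}
\textbf{Comparison to existing results}: Table~\ref{tbl} lists the conditions for zero-cost secure communication between a random pair. The sufficient conditions of \cite{MP} are close for the two adversaries, but the true limits are far apart. Separate eavesdroppers never affect the leading term of the capacity. For $\alpha>2$, colluding ones keep it bounded as soon as they outnumber the legitimate nodes by a fixed factor above one.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\caption{When a random pair has unbounded secure rate at fixed total power}
\label{tbl}\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Possible, by \cite{MP} & Possible, here & Impossible, here\\
\hline
Non-colluding, $\alpha\geq2$ & $n_e^2(\log n_e)^\gamma=o(n_l)$ & every $n_e$ & never\\
\hline
Colluding, $\alpha>2$ & $n_e^{2+2/\alpha}(\log n_e)^\gamma=o(n_l)$ & $n_e\leq(1-\delta)n_l$ & $n_e\geq(1+\delta)n_l$\\
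\hline
Colluding, $\alpha=2$ & $n_e^{3}(\log n_e)^\gamma=o(n_l)$ & $n_e\leq n_l(\log n_l)^{-K}$ & $n_e\geq n_l(\log n_l)^2$\\
\hline
\end{tabular}
\end{table}

\textbf{Channel state information}: In Theorem~\ref{thm:nc}, the eavesdroppers' positions enter only through the choice of the outer code. The beams of Theorem~\ref{thm:ach} use the exact positions, as do those of \cite{MP}. The converse allows this knowledge, so it also holds without it.

\textbf{Open questions}: We do not settle the critical case $n_e/n_l\to1$, or the polylogarithmic window at $\alpha=2$. For a fixed ratio $n_e/n_l<1$, Theorem~\ref{thm:ach} gives no rate of growth, and our only upper bound is that of Theorem~\ref{thm:nc}. We also prove no converse to the aggregate rate in Theorem~\ref{thm:rates}(b).

\appendices
\section{Proofs of Lemmas~\ref{lem:outer} and~\ref{lem:grid}}\label{app:prelim}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:outer}]
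Independent runs of the protocol form a memoryless wiretap channel with input $M$, main output $\hat M$ and finitely many eavesdropper outputs $V$. On such a channel, random coding securely achieves $I(M;\hat M)-\max_VI(M;V)$ bits per use \cite{LKPS}. By the law of large numbers, the nodes can be given power budgets that sum to less than $P$ and are exceeded with vanishing probability. A node that reaches its budget falls silent. This changes the error probability and the leakage rate by $o(1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:grid}]
Put $\iota=5^{-\alpha/2}/6$, so that each link has $g^2\geq6\iota\ell^{-\alpha}$. Use $\Delta k^2$ phases. In each phase, the first nodes of the active links lie in distinct cells that are congruent modulo $k$. The squared gains from an end of one active link to the ends of all the others sum to at most $K\Lambda(k\ell)^{-\alpha}$. Choose $k=\Theta(\sqrt\Lambda)$ so that this is at most $\iota\ell^{-\alpha}$. Each transmitter will use power at most $2\ell^\alpha$, for a total of $O(n\ell^{\alpha-2}/\Lambda)=o(P)$.

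(i) Each active transmitter sends a code symbol $\pm\ell^{\alpha/2}$ plus independent $\CN(0,\ell^\alpha)$ noise. The signal-to-interference-plus-noise ratio is bounded below, so independent random codebooks give a constant rate. Consider an eavesdropper with gains $h_i$ from the at most $n$ transmitters. For any codebooks, it receives the data with power at most $n\ell^\alpha\sum h_i^2$, in independent Gaussian noise of variance at least $\ell^\alpha\sum h_i^2$. This gives the leakage bound.

(ii) We use the following result (\cite{CN}; see \cite{WO} for Gaussian sources). Let two terminals and an adversary observe i.i.d.\ copies of $X$, $Y$ and $V$, respectively, and let $U-Y-(X,V)$ be a Markov chain. Then one public message from the holder of $Y$, at any rate above $I(U;Y|X)$, yields a secret key at any rate below $I(U;X)-I(U;V)$.

The first node of each active link sends i.i.d.\ symbols $X\sim\CN(0,\ell^\alpha/\Gamma)$. The second node receives $Y$, and we take $U=Y+\CN(0,1)$. Let $V$ consist of all eavesdropper outputs, together with the $X$'s and $Y$'s of all other active links. It shows $X$ at signal-to-noise ratio at most $1+\iota/\Gamma\leq2$, so $\Var(X|V)\geq\ell^\alpha/(3\Gamma)$. Hence
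\[
\Var(U|V)\geq2+2\iota/\Gamma,\qquad\Var(U|X)\leq2+\iota/\Gamma .
\]
The key rate is thus at least $\kappa/\Gamma$, and $I(U;Y|X)\leq\log3$. Send the public messages by (i).

The keys and public messages of the other links are functions of $V$ and of independent randomness. By the chain rule, the entropy of all keys given the eavesdroppers' view is within $o(n_t)$ of their total length. Use the keys as one-time pads, and send the ciphertexts by (i).
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:perc}}\label{app:perc}
\begin{IEEEproof}
We first show that, for any $p>0$, we can choose $\ell,\Gamma$ so that
\begin{equation}\label{eq:peierls}
\Pr\{m\text{ given cells are all closed}\}\leq p^m\qquad\text{for all }m .
\end{equation}
Fix a small $\tau>0$. A closed cell has one of three defects: it has no relay; its relay $u$ has an eavesdropper within $\tau$; or $\sum_{y\in\Nc_e}\min\{\tau^{-\alpha},|u-y|^{-\alpha}\}>\Gamma\ell^{-\alpha}$. Among $m$ closed cells, some $m'\geq m/12$ are at mutual distance at least $\ell$ and have the same defect. There are at most $3\cdot2^m$ choices of these cells and the defect.

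For the first two defects, the probabilities are at most $e^{-\delta\ell^2m'}$ and $(\pi\tau^2)^{m'}$, by independence. For the third, condition on the relays and put $\psi(y)=\sum_u\min\{\tau^{-\alpha},|u-y|^{-\alpha}\}$, summed over the $m'$ relays. Since $\alpha>2$, we have $\psi\leq K$ and $\int\psi\leq Km'$, with $K$ independent of $\Gamma$. Therefore
\[
\E\exp\Big(\sum_{y\in\Nc_e}\psi(y)\Big)=\exp\Big(c\int(e^\psi-1)\Big)\leq e^{K'm'} ,
\]
and the probability is at most $\exp((K'-\Gamma\ell^{-\alpha})m')$. Choosing $\ell$ large, $\tau$ small and then $\Gamma$ large gives \eqref{eq:peierls}.

The rest is a Peierls argument, using standard planar duality \cite{Kes}. Call a set of cells $*$-connected if it is connected when corner contacts are allowed. At most $K_0^m$ such sets of size $m$ lie within $O(m)$ cells of a given cell, where $K_0$ is an absolute constant. Take $p$ much smaller than $1/K_0$.

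(a) A cell in no infinite open cluster is closed or is surrounded by a closed $*$-circuit. This has probability at most $\sum_{m\geq1}(K_0p)^m\leq\epsilon_0/2$. Likewise, a box of radius $j$ cells misses all infinite clusters with probability exponentially small in $j$. If the annulus between radii $j$ and $2j$ contains no surrounding open circuit, then a closed $*$-path crosses it, which is also exponentially unlikely. The Borel--Cantelli lemma gives the circuits, and they force uniqueness.

(b) Work in the rectangle formed by the cells inside $\Qc$. W.h.p.\ the two discs are disjoint and lie in it. If there are fewer than $N$ disjoint open paths, Menger's theorem gives a set of cells that separates the discs and has fewer than $N$ open members. A minimal such set is $*$-connected; let $m$ be its size. Either $m$ is comparable to the side of the rectangle, or the bounding box of the set contains one of the discs. In both cases $m\geq R_0/\ell$, and the set lies within $O(m)$ cells of $S$ or $D$. By \eqref{eq:peierls}, the probability is at most
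\[
2\sum_{m\geq R_0/\ell}K_0^m\,m^Np^{m-N},
\]
which tends to zero as $R_0\to\infty$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:rates}}\label{app:rates}
\begin{IEEEproof}
Tile $\Qc$ by cells of side $\ell\in[\log n,2\log n]$. Put $\bar c=\max\{1,c\}\leq n$ and $\tau=(40\pi\bar c)^{-1/2}$. W.h.p.\ each cell has at most $2\bar c\ell^2$ eavesdroppers, and each square of a grid of side $\tau$ has at most $\log^2n$. At least half of every cell is then farther than $\tau$ from all eavesdroppers. W.h.p.\ that part of every cell contains a node, which we make its relay. Summing over the small squares bounds its exposure by $K\tau^{-\alpha}\log^3n$. So Lemma~\ref{lem:grid}(ii) applies to links that start at relays, with $\Gamma=\bar c^{\alpha/2}(\log n)^K$.

(a) Use the protocol of Theorem~\ref{thm:nc}, with Lemma~\ref{lem:grid}(ii) for transport. Take $W$ to be a power of $\log n$ so large that transport takes a fraction $O(1/\log n)$ of the time. Put $d=c^{-1/2}/\log n$. We may assume that the end relays are within $d/2$ of $S$ and $D$, since otherwise the claimed bound is negative for large $K$.

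W.h.p.\ no eavesdropper is within $d$ of $S$ or $D$. The eavesdroppers beyond that distance contribute mean exposure $O(cd^{2-\alpha}\log n)$. So w.h.p.\ all transmitters of the access phase have exposure $O(c^{\alpha/2}\log^\alpha n)$. Let them send Gaussian codewords of power $c^{-\alpha/2}/\log^{\alpha+1}n$, with no echo. As $1/c\leq n$, this power is $o(P)$ and the mutual interference is $o(1)$. The eavesdroppers together receive power $o(1)$. The rate is $\frac\alpha2\log(1/c)-O(\log\log n)$, and Lemma~\ref{lem:outer} applies.

(b) Serve only the pairs at distance at most $n^{1/3}$. W.h.p.\ every cell has $\Theta(\ell^2)$ nodes. Given the positions, each node then chooses such a destination with probability $\Theta(n^{-1/3})$, independently. So w.h.p.\ there are $\Theta(n^{2/3})$ such pairs. Link each relay to all nodes in its cell and to the neighboring relays; thus $\Delta=O(\log^2n)$. Route each pair along the row of its source and then the column of its destination.

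A route through a given cell has its source or destination among $O(n^{1/3}\ell)$ nodes. The mean number of such routes is therefore $O(\log n)$. By the Chernoff bound, w.h.p.\ every cell carries $O(\log^2n)$ routes. Lemma~\ref{lem:grid}(ii) now gives each served pair the secure rate $\bar c^{-\alpha/2}(\log n)^{-K}$.
\end{IEEEproof}

\end{document}
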